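\documentclass[10pt,a4paper,twoside]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Critical fluctuations in asymmetric Curie-Weiss models]{Critical fluctuations in asymmetric Curie-Weiss models: a short pathwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mean-field spin systems, Hopf bifurcation, averaging, monotone drift}
\subjclass[2020]{60K35, 60F17}

\begin{abstract}
We give a short proof of the theorem of Dai Pra and Tovazzi on the critical fluctuations of the Curie-Weiss model with dissipation. In a rotating frame the order parameter has a monotone drift, and one deterministic inequality reduces the theorem to the martingale central limit theorem and the Riemann-Lebesgue lemma. The proof allows the limit to start at the origin. A variant covers the two-population model.
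\end{abstract}

\maketitle

\section{Introduction}

At the critical point of a mean-field system of $N$ spins, the order parameter typically makes excursions of size $N^{-1/4}$ over times of order $N^{1/2}$, and these excursions are not Gaussian. For reversible ferromagnetic dynamics this goes back to \cite{D83,CE88}. Without reversibility the macroscopic equation can have a \emph{Hopf bifurcation}, as happens in the Curie-Weiss model with dissipation \cite{DPFR13} and in the two-population Curie-Weiss model \cite{CFT16}. The critical fluctuations then rotate quickly while their amplitude changes slowly. Dai Pra and Tovazzi \cite{DPT} proved that the squared amplitude converges to a diffusion.

Their proof works in polar coordinates. It stops the process on leaving an annulus, proves tightness of the radius, estimates the increments of the angle, averages by discretizing time, identifies the limit through a stopped martingale problem, and then removes the stopping. Polar coordinates force the limit to start away from the origin, a restriction which the authors expected to be unnecessary \cite[Remark 2.1]{DPT}. The same method, with the same restriction, is applied to diffusions in \cite{AD24}. Moderate deviations of the radius are obtained in \cite{CK18} from the convergence of nonlinear generators.

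A classical alternative to polar coordinates is the \emph{rotating frame} of Krylov and Bogoliubov \cite{BM61}. For equations driven by Brownian motion and satisfying uniform moment bounds, Huang and Kuksin \cite{HK22} prove convergence in this frame by Khasminskii's method; see also \cite{GKL25}. These results are the closest in form to ours, but they do not concern jump processes.

This paper rests on the observation that, for the model with dissipation, the drift in the rotating frame is \emph{monotone for every $N$}. Hence a path which almost solves the $N$-spin equation is close to its solution, uniformly in $N$. Applied to the zero path, this fact bounds the fluctuations. Applied to the candidate limit, it proves convergence. Oscillations need to be averaged only along one fixed continuous path, where the Riemann-Lebesgue lemma suffices. The spin system is never stopped, and no generator expansion, tightness criterion, estimate on the angle or martingale problem appears.

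The individual devices are known. Subtracting an additive noise and using monotonicity path by path is standard for dissipative equations \cite{DZ96}. Estimating the residual of an approximate solution is the usual way to justify amplitude equations; see for instance \cite{BHP05}. Our planar limit occurs, up to scaling, in \cite[Lemma 3.5]{DPT}, where it serves only to construct the radial diffusion. No result of these works is used below.

Section 2 contains the models and the statements. Section 3 is the complete proof of the main theorem. Section 4 adapts it to two populations.

\section{Models and main results}

We fix $T>0$. The supremum norm on $[0,T]$ is denoted by $\|\cdot\|$, and weak convergence in the Skorohod space over $[0,T]$ by $\Rightarrow$. We identify $\mathbb C$ with $\mathbb R^2$, with scalar product $y\cdot y'=\Re(\bar y y')$. A complex Brownian motion has independent standard Brownian motions as its real and imaginary parts.

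\subsection{The Curie-Weiss model with dissipation}

\subsubsection{Description of the model}
Let $\alpha,\beta>0$. The state consists of spins $\sigma_1,\dots,\sigma_N\in\{-1,+1\}$ and a field $\lambda_N\in\mathbb R$. Spin $j$ flips at rate $1-\sigma_j\tanh\lambda_N$, and
\begin{equation}\label{model}
d\lambda_N=-\alpha\lambda_N\,dt+\beta\,dm_N,\qquad m_N=\frac1N\sum_{j=1}^N\sigma_j .
\end{equation}
The macroscopic equation for $(m_N,\lambda_N)$ has a Hopf bifurcation at $\beta=\frac\alpha2+1$ (see \cite{DPFR13}). We work at this value throughout.

\subsubsection{Dynamics of critical fluctuations}
Following \cite{DPT}, set
\[
\hat m_N(t)=N^{1/4}m_N(N^{1/2}t),\quad z_N(t)=N^{1/4}\lambda_N(N^{1/2}t),\quad
u_N=\frac{\beta\hat m_N-z_N}{\sqrt{\beta-1}},\quad \kappa_N=z_N^2+u_N^2 .
\]
The order parameter in the rotating frame is
\[
Y_N(t)=e^{-i\omega_Nt}\big(z_N(t)+iu_N(t)\big),\qquad \omega_N=2\sqrt{\beta-1}\,N^{1/2},
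\]
so that $\kappa_N=|Y_N|^2$. Our assumption on the initial state is the following.

\medskip\noindent
(\textbf{H1}) The initial spins are independent and symmetric, and $N^{1/4}\lambda_N(0)\to\bar\lambda\in\mathbb R$ in probability.

\begin{theorem}\label{main}
Let $\beta=\frac\alpha2+1$ and assume {\rm(\textbf{H1})}. Then $\kappa_N\Rightarrow\kappa$, where $\kappa\geq0$ is the unique solution of
\begin{equation}\label{kappa}
d\kappa=\Big(4\beta^2-\frac\beta2\kappa^2\Big)dt+2\beta\sqrt{2\kappa}\,dB,\qquad \kappa(0)=\frac{\beta}{\beta-1}\bar\lambda^2,
\end{equation}
and $B$ is a standard Brownian motion. Moreover $Y_N\Rightarrow Y$, where
\begin{equation}\label{Y}
dY=-\frac\beta4|Y|^2Y\,dt+\sqrt2\,\beta\,dW,\qquad Y(0)=y_0:=\bar\lambda\Big(1-\frac{i}{\sqrt{\beta-1}}\Big),
\end{equation}
and $W$ is a complex Brownian motion.
\end{theorem}

\begin{remark}
The first assertion, for $\bar\lambda\neq0$, is Theorem 2.3 of \cite{DPT}.
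\end{remark}

\subsection{The two-population Curie-Weiss model}
Now the spins form two groups $I_1,I_2$ of sizes $\gamma_1N,\gamma_2N$, where $\gamma_1,\gamma_2>0$ are fixed and $\gamma_1+\gamma_2=1$. A spin $j\in I_k$ flips at rate $e^{-\sigma_j\mathcal R_k}$, where
\[
\mathcal R_k=J_{k1}m_1+J_{k2}m_2,\qquad m_k=\frac1N\sum_{j\in I_k}\sigma_j .
\]
The real parameters $J_{kl}$ are critical (see \cite{CFT16}) when
\begin{equation}\label{crit}
a:=\gamma_1J_{11}-1=1-\gamma_2J_{22},\qquad \Gamma:=a^2+\gamma_1\gamma_2J_{12}J_{21}<0 .
\end{equation}
Put $g=\sqrt{|\Gamma|}$, $\hat m_k(t)=N^{1/4}m_k(N^{1/2}t)$ and
\[
w_N=\frac{\hat m_2}{\gamma_2J_{21}},\qquad v_N=\frac{aw_N-\hat m_1}{g},\qquad \kappa_N=w_N^2+v_N^2,
\]
\[
Z_1=\frac{g^2+a^2+\gamma_1\gamma_2J_{21}^2}{\gamma_2J_{21}^2\,g^2},\qquad
Z_2=\frac{a^2+g^2}{\gamma_1^2}\big(a(g^2-1)-2\big)-J_{21}^2\big(a(g^2-1)+2\big).
\]

\noindent
(\textbf{H2}) For some $\epsilon\in\mathbb R$, $(\hat m_1(0),\hat m_2(0))\to(2\epsilon\gamma_1,0)$ in probability.

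\begin{theorem}\label{twopop}
Assume \eqref{crit}, {\rm(\textbf{H2})} and $Z_2\leq0$. Then $\kappa_N\Rightarrow\kappa$, where $\kappa\geq0$ is the unique solution of
\[
d\kappa=\Big(4Z_1+\frac14Z_2\kappa^2\Big)dt+2\sqrt{2Z_1\kappa}\,dB,\qquad \kappa(0)=\frac{4\epsilon^2\gamma_1^2}{g^2}.
\]
\end{theorem}

\begin{remark}
This contains Theorem 2.5 of \cite{DPT}, with one coefficient corrected. Writing $K=aJ_{11}+\gamma_2J_{12}J_{21}=(a-g^2)/\gamma_1$, our constant is
\[
Z_2=-2J_{11}^2g^2-2J_{21}^2+ag^2(J_{11}^2-J_{21}^2)+aJ_{21}^2+aK^2-2aJ_{11}K .
\]
The arXiv version of \cite{DPT} has $-aJ_{11}K$ as the last term. This appears to be a slip, since averaging the operator $\mathcal A_f$ displayed in Section 4 of that paper also gives the factor $2$.
\end{remark}

\section{Proof of Theorem \ref{main}}

We write $Y_N$ as the solution of an integral equation with a random forcing $\xi_N$, and prove a stability estimate for that equation. The estimate is used twice: first to show that $\xi_N$ converges, and then to pass from $\xi_N$ to $Y_N$.

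\subsection{Preliminary computations}

\subsubsection{The equation in the rotating frame}
A flip of spin $j$ changes $m_N$ by $-2\sigma_j/N$. Summing over $j$, we see that $m_N$ has drift $2(\tanh\lambda_N-m_N)$ and total jump rate $N(1-m_N\tanh\lambda_N)$. Since $\alpha=2(\beta-1)$, rescaling \eqref{model} gives the exact equations
\[
dz_N=\big(-\omega_Nu_N+b_N(z_N)\big)dt+dM_N,\qquad du_N=\omega_Nz_N\,dt .
\]
Here
\[
b_N(z)=2\beta N^{3/4}\big(\tanh(N^{-1/4}z)-N^{-1/4}z\big),
\]
and $M_N$ is a real martingale with jumps $\pm2\beta N^{-3/4}$ and
\begin{equation}\label{bracket}
d\langle M_N\rangle_t=4\beta^2\big(1-\varepsilon_N(t)\big)dt,\qquad \varepsilon_N(t)=m_N(N^{1/2}t)\tanh\big(N^{-1/4}z_N(t)\big).
\end{equation}
Multiplying $z_N+iu_N$ by $e^{-i\omega_Nt}$ removes the linear terms:
\begin{equation}\label{rot}
Y_N(t)=\xi_N(t)+\int_0^tF_N(s,Y_N(s))\,ds,
\end{equation}
where
\[
F_N(s,y)=e^{-i\omega_Ns}\,b_N\big(\Re(e^{i\omega_Ns}y)\big),\qquad
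\xi_N(t)=Y_N(0)+\int_0^te^{-i\omega_Ns}\,dM_N(s).
\]
Clearly $F_N(s,0)=0$. Moreover $b_N'(z)=-2\beta N^{1/2}\tanh^2(N^{-1/4}z)$ lies in $[-2\beta z^2,0]$. So, if $z,z'$ denote the real parts of $e^{i\omega_Ns}y$ and $e^{i\omega_Ns}y'$, we have
\begin{gather}
(y-y')\cdot\big(F_N(s,y)-F_N(s,y')\big)=(z-z')\big(b_N(z)-b_N(z')\big)\leq0,\label{mono}\\
|F_N(s,y)-F_N(s,y')|\leq2\beta R^2|y-y'|\qquad\text{for }|y|,|y'|\leq R.\label{lip}
\end{gather}
Finally, $b_N(z)\to-\frac{2\beta}3z^3$ locally uniformly. Expanding the cube of $z=\frac12(e^{i\omega_Ns}y+e^{-i\omega_Ns}\bar y)$, we get
\begin{equation}\label{expand}
F_N(s,y)=-\frac\beta4|y|^2y-\frac\beta{12}\Big(e^{2i\omega_Ns}y^3+3e^{-2i\omega_Ns}|y|^2\bar y+e^{-4i\omega_Ns}\bar y^3\Big)+o(1),
\end{equation}
uniformly in $s$ and for $y$ in bounded sets.

\subsubsection{The limit process}
Equations \eqref{Y} and \eqref{kappa} are the case $\mu=-\beta/4$, $\nu=\sqrt2\,\beta$ of the next lemma.

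\begin{lemma}\label{limit}
Let $\mu\in\mathbb C$ with $\Re\mu\leq0$, and let $\nu>0$. For every initial point, the equation $dY=\mu|Y|^2Y\,dt+\nu\,dW$ has a unique global strong solution. The process $\kappa=|Y|^2$ is the unique nonnegative solution, started at $|Y(0)|^2$, of
\begin{equation}\label{radial}
d\kappa=\big(2\nu^2+2(\Re\mu)\kappa^2\big)dt+2\nu\sqrt\kappa\,dB .
\end{equation}
\end{lemma}

\begin{proof}
The drift is locally Lipschitz, so there is a unique strong solution up to explosion. It\^o's formula gives
\[
d|Y|^2=\big(2\nu^2+2(\Re\mu)|Y|^4\big)dt+2\nu\,Y\cdot dW .
\]
The drift here is at most $2\nu^2$, which excludes explosion. This is \eqref{radial} with $dB=(Y/|Y|)\cdot dW$, where $Y/|Y|$ is read as $1$ if $Y=0$, and $B$ is a Brownian motion by L\'evy's characterization. By the Yamada-Watanabe theorem, a scalar equation with locally Lipschitz drift and $\frac12$-H\"older diffusion coefficient has at most one solution, pathwise and in law (\cite[Propositions 5.2.13 and 5.3.20]{KS91}, with the usual localization).
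\end{proof}

\subsection{A stability estimate}

\begin{lemma}\label{stab}
Let $h:[0,T]\to\mathbb C$ be a c\`adl\`ag path, and let
\[
r(t)=\xi_N(t)+\int_0^tF_N(s,h(s))\,ds-h(t)
\]
be its residual in equation \eqref{rot}. Then
\[
\|Y_N-h\|\leq\|r\|\Big(1+4\beta T\big(\|h\|+\|r\|\big)^2\Big).
\]
\end{lemma}

\begin{proof}
The path $D=Y_N-(h+r)$ equals $\int_0^t[F_N(s,Y_N)-F_N(s,h)]\,ds$, so it is absolutely continuous and starts at $0$. By \eqref{mono} and then \eqref{lip},
\begin{align*}
\tfrac12|D(t)|^2&=\int_0^tD\cdot\big[F_N(s,Y_N)-F_N(s,h)\big]ds\\
&\leq\int_0^tD\cdot\big[F_N(s,h+r)-F_N(s,h)\big]ds
\leq2\beta T\big(\|h\|+\|r\|\big)^2\|r\|\,\|D\| .
\end{align*}
Thus $\|D\|\leq4\beta T(\|h\|+\|r\|)^2\|r\|$, and the claim follows from $Y_N-h=D+r$.
\end{proof}

\subsection{Convergence of the forcing}
We use the martingale central limit theorem in the following form.

\begin{theorem}[{\cite[Chapter 7, Theorem 1.4]{EK86}}]\label{clt}
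Let $V_N$ be square integrable $\mathbb R^2$-valued martingales starting at $0$, whose jumps are bounded by constants tending to $0$. Suppose that their predictable covariation matrices are continuous in $t$, and converge in probability to $\nu^2t\,\mathrm{Id}$ for each $t\geq0$. Then $V_N\Rightarrow\nu W$.
\end{theorem}

\begin{proposition}\label{noise}
We have $\xi_N\Rightarrow\xi:=y_0+\sqrt2\,\beta\,W$.
\end{proposition}

\begin{proof}
By (\textbf{H1}), $E[\hat m_N(0)^2]=N^{-1/2}$ and therefore $Y_N(0)\to y_0$ in probability. Let $V_N=\xi_N-Y_N(0)$. Since $|\varepsilon_N|\leq1$, Doob's inequality and \eqref{bracket} give $E\|V_N\|^2\leq32\beta^2T$. Thus $\|\xi_N\|$ is bounded in probability. The path $h=0$ has residual $\xi_N$, so Lemma \ref{stab} yields
\[
\|\varepsilon_N\|\leq N^{-1/4}\|Y_N\|\leq N^{-1/4}\big(\|\xi_N\|+4\beta T\|\xi_N\|^3\big)\longrightarrow0\quad\text{in probability}.
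\]
The covariation matrix of $(\Re V_N,\Im V_N)$ at time $t\leq T$ is
\[
2\beta^2\int_0^t\begin{pmatrix}1+\cos2\omega_Ns&-\sin2\omega_Ns\\-\sin2\omega_Ns&1-\cos2\omega_Ns\end{pmatrix}\big(1-\varepsilon_N(s)\big)ds
=2\beta^2t\,\mathrm{Id}+O\big(\omega_N^{-1}+\|\varepsilon_N\|\big).
\]
As $T$ is arbitrary and the jumps of $V_N$ have modulus $2\beta N^{-3/4}$, Theorem \ref{clt} applies.
\end{proof}

\subsection{Averaging and conclusion of the proof}\label{end}
For fixed $N$ the field $F_N$ is globally Lipschitz in $y$, so Picard iteration in \eqref{rot} expresses $Y_N$ as a measurable function of $\xi_N$. The law of $Y_N$ is therefore determined by that of $\xi_N$. By Proposition \ref{noise} and Skorohod's representation theorem, we may assume that $\xi_N\to\xi$ almost surely. The convergence is uniform because $\xi$ is continuous.

Let $Y$ be the solution of \eqref{Y} driven by the Brownian motion in $\xi$, that is, $Y(t)=\xi(t)-\frac\beta4\int_0^t|Y|^2Y\,ds$, and fix a realization. The residual of $Y$ in \eqref{rot} is
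\[
r_N(t)=\xi_N(t)-\xi(t)+\int_0^t\Big[F_N(s,Y(s))+\frac\beta4|Y(s)|^2Y(s)\Big]ds .
\]
By \eqref{expand}, the integral is, up to a uniform $o(1)$, a sum of three terms $\int_0^te^{ik\omega_Ns}f(s)\,ds$, where $k\neq0$ and $f$ is a continuous function that does not depend on $N$. Each term tends to $0$ by the Riemann-Lebesgue lemma. It does so uniformly on $[0,T]$, being $\|f\|$-Lipschitz in $t$ for all $N$. Hence $\|r_N\|\to0$.

Lemma \ref{stab} with $h=Y$ now gives $\|Y_N-Y\|\to0$ almost surely. Thus $Y_N\Rightarrow Y$ and $\kappa_N=|Y_N|^2\Rightarrow|Y|^2$. By Lemma \ref{limit}, and since $|y_0|^2=\frac\beta{\beta-1}\bar\lambda^2$, the process $|Y|^2$ is the unique solution of \eqref{kappa}. \qed

\section{Proof of Theorem \ref{twopop}}

For two populations the drift need not be monotone. We replace Lemma \ref{stab} by Gronwall's inequality, at the price of one stopping time. The symbols of Section 3 now denote the corresponding objects for this model.

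\subsection{The equation in the rotating frame}
Set
\[
p_1=a+ig,\quad p_2=\gamma_2J_{21},\quad q_1=-\frac ig,\quad q_2=\frac{g+ia}{gp_2},\quad \rho=1+ig .
\]
Then $X_N:=w_N+iv_N=q_1\hat m_1+q_2\hat m_2$. If $x=q_1m_1+q_2m_2$, then by \eqref{crit}
\[
m_k=\Re(p_kx),\qquad \gamma_k\mathcal R_k=\Re(\rho p_kx).
\]
The drift of $m_k$ is the analytic function
\[
2(\gamma_k\sinh\mathcal R_k-m_k\cosh\mathcal R_k)=2(\gamma_k\mathcal R_k-m_k)+\tfrac13\gamma_k\mathcal R_k^3-m_k\mathcal R_k^2+O(|x|^5),
\]
whose linear part is $\Re(2igp_kx)$. Hence, with $\omega_N=2gN^{1/2}$,
\[
dX_N=\big(i\omega_NX_N+b_N(X_N)\big)dt+q_1\,dM_{1,N}+q_2\,dM_{2,N},
\]
where $b_N$ converges locally uniformly, together with its first derivatives, to
\[
b(x)=\sum_{k=1}^2\frac{q_k}{\gamma_k^2}\Big[\tfrac13\big(\Re(\rho p_kx)\big)^3-\Re(p_kx)\big(\Re(\rho p_kx)\big)^2\Big].
\]
The real martingales $M_{1,N},M_{2,N}$ have jumps $\pm2N^{-3/4}$, and they are orthogonal because they never jump together. Also $d\langle M_{k,N}\rangle_t=4(\gamma_k\cosh\mathcal R_k-m_k\sinh\mathcal R_k)\,dt$, with $m_k$ and $\mathcal R_k$ evaluated at time $N^{1/2}t$.

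Let $Y_N(t)=e^{-i\omega_Nt}X_N(t)$ and $F_N(s,y)=e^{-i\omega_Ns}b_N(e^{i\omega_Ns}y)$. The polynomial $b$ is a combination of $x^3$, $x^2\bar x$, $x\bar x^2$ and $\bar x^3$. As in \eqref{expand}, $F_N(s,y)$ is therefore the sum of $\mu|y|^2y$, three oscillating monomials and a locally uniform $o(1)$. Here $\mu$ is the coefficient of $x^2\bar x$ in $b$:
\begin{align*}
\mu&=\frac{|\rho|^2\rho-2|\rho|^2-\rho^2}{8}\sum_{k=1}^2\frac{q_kp_k|p_k|^2}{\gamma_k^2}\\
&=\frac{-2+ig(g^2-1)}8\Big[\Big(1-\frac{ia}g\Big)\frac{a^2+g^2}{\gamma_1^2}+\Big(1+\frac{ia}g\Big)J_{21}^2\Big].
\end{align*}
In particular $\Re\mu=Z_2/8\leq0$.

\subsection{Convergence}
Let $\nu^2=2(\gamma_1|q_1|^2+\gamma_2|q_2|^2)=2Z_1$ and $\tau_N=\inf\{t:|Y_N(t)|\geq N^{1/8}\}$. After $\tau_N$ we continue the forcing by an independent complex Brownian motion $W'$ (a standard device, used also in \cite{GKL25}):
\[
\xi_N(t)=Y_N(0)+\sum_{k=1}^2q_k\int_0^{t\wedge\tau_N}e^{-i\omega_Ns}\,dM_{k,N}(s)+\nu\big(W'(t)-W'(t\wedge\tau_N)\big).
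\]
Then \eqref{rot} holds for $t\leq\tau_N$. Before $\tau_N$ we have $m_k=O(N^{-1/8})$, so $\langle M_{k,N}\rangle$ has density $4\gamma_k+O(N^{-1/4})$. Integrating sines and cosines as in Proposition \ref{noise}, we find that the covariation matrix of $\xi_N-Y_N(0)$ is
\[
\nu^2(t\wedge\tau_N)\,\mathrm{Id}+O(N^{-1/4})+\nu^2(t-t\wedge\tau_N)\,\mathrm{Id}\longrightarrow\nu^2t\,\mathrm{Id}.
\]
Theorem \ref{clt} and (\textbf{H2}) give $\xi_N\Rightarrow\xi=y_0+\nu W$, with $y_0=-2i\epsilon\gamma_1/g$.

Realize this convergence almost surely, and on an extension of that probability space sample $Y_N$ from its conditional law given $\xi_N$. Let $Y$ be the solution in Lemma \ref{limit} driven by $W$ and started at $y_0$. Exactly as in Subsection \ref{end}, its residual satisfies $\|r_N\|\to0$ almost surely.

Fix a realization, and let $L$ be a Lipschitz constant common to all $F_N(s,\cdot)$ on the disc of radius $\|Y\|+1$. Let $t_N$ be the first time in $[0,T]$ at which $|Y_N-Y|\geq1$, or $T$ if there is none. For large $N$ we have $N^{1/8}>\|Y\|+1$, hence $t_N\leq\tau_N$ and
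\[
|Y_N(t)-Y(t)|\leq\|r_N\|+L\int_0^t|Y_N(s)-Y(s)|\,ds,\qquad t\leq t_N .
\]
By Gronwall's inequality, $|Y_N-Y|\leq e^{LT}\|r_N\|$ on $[0,t_N]$. This bound is eventually smaller than $1$, and right continuity then forces $t_N=T$. So $\|Y_N-Y\|\to0$ almost surely, and Lemma \ref{limit} identifies $|Y|^2$ with the process $\kappa$ of Theorem \ref{twopop}. \qed

\begin{thebibliography}{99}

\bibitem{AD24}
M.~Aleandri and P.~Dai~Pra.
\newblock Long time fluctuations at critical parameter of Hopf's bifurcation.
\newblock arXiv:2409.01270, 2024.

\bibitem{BHP05}
D.~Bl\"omker, M.~Hairer, and G.~A. Pavliotis.
\newblock Modulation equations: stochastic bifurcation in large domains.
\newblock {\em Communications in Mathematical Physics}, 258:479--512, 2005.

\bibitem{BM61}
N.~N. Bogoliubov and Y.~A. Mitropolsky.
\newblock {\em Asymptotic methods in the theory of non-linear oscillations}.
\newblock Gordon and Breach, 1961.

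\bibitem{CFT16}
F.~Collet, M.~Formentin, and D.~Tovazzi.
\newblock Rhythmic behavior in a two-population mean field Ising model.
\newblock {\em Physical Review E}, 94(4):042139, 2016.

\bibitem{CK18}
F.~Collet and R.~C. Kraaij.
\newblock Path-space moderate deviations for a class of Curie-Weiss models with dissipation.
\newblock arXiv:1810.10888, 2018.

\bibitem{CE88}
F.~Comets and T.~Eisele.
\newblock Asymptotic dynamics, noncritical and critical fluctuations for a geometric long-range interacting model.
\newblock {\em Communications in Mathematical Physics}, 118:531--567, 1988.

\bibitem{DZ96}
G.~Da~Prato and J.~Zabczyk.
\newblock {\em Ergodicity for infinite dimensional systems}.
\newblock Cambridge University Press, 1996.

\bibitem{DPFR13}
P.~Dai~Pra, M.~Fischer, and D.~Regoli.
\newblock A Curie-Weiss model with dissipation.
\newblock {\em Journal of Statistical Physics}, 152(1):37--53, 2013.

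\bibitem{DPT}
P.~Dai~Pra and D.~Tovazzi.
\newblock The dynamics of critical fluctuations in asymmetric Curie-Weiss models.
\newblock arXiv:1703.07572, 2017. Statement numbers refer to this version.

\bibitem{D83}
D.~A. Dawson.
\newblock Critical dynamics and fluctuations for a mean-field model of cooperative behavior.
\newblock {\em Journal of Statistical Physics}, 31(1):29--85, 1983.

\bibitem{EK86}
S.~N. Ethier and T.~G. Kurtz.
\newblock {\em Markov processes: characterization and convergence}.
\newblock John Wiley \& Sons, 1986.

\bibitem{GKL25}
J.~Guo, S.~Kuksin, and Z.~Liu.
\newblock On the averaging theorems for stochastic perturbation of conservative linear systems.
\newblock arXiv:2504.04379, 2025.

\bibitem{HK22}
G.~Huang and S.~Kuksin.
\newblock Averaging and mixing for stochastic perturbations of linear conservative systems.
\newblock arXiv:2206.00605, 2022.

\bibitem{KS91}
I.~Karatzas and S.~E. Shreve.
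\newblock {\em Brownian motion and stochastic calculus}.
\newblock Springer, second edition, 1991.

\end{thebibliography}

\end{document}
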